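# Aperiodic recurrence of the resonant flavor pendulum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiorillo and Raffelt have argued that a weak fast flavor instability with a single wavenumber saturates as a periodic "resonant flavor pendulum," up to a slow dephasing whose coefficient they left undetermined. We derive the pendular motion from the exact equations, with error bounds, and calculate its departure from periodicity. In a suitable frame, the single-wave system is exactly the integrable slow flavor system plus a defect that begins at cubic order. Through this defect, every swing leaves some flavor coherence behind. We find this remnant in closed form, and it is largest on resonance. The conservation laws then force another swing, even for a vanishing seed. For growth rate $\gamma$ and shifted wavenumber $k$, the interval after the $n$th swing is $\gamma^{-1}\log[1/(n|\Lambda|)]$, with an explicit $\Lambda\propto\gamma^2/k^2$. We prove this law for a number of swings that grows as $(k/\gamma)^{2/3}$, up to logarithms. It applies to shallow crossings, and also to deep ones near the edge of the unstable band.

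## 1 Introduction

Neutrino-neutrino refraction [1] can make the dense neutrino gas in supernovae and neutron-star mergers unstable to flavor conversion [2, 3]. The linear phase is well understood, but there are few analytic results on saturation [4]. A useful test case is the axially symmetric fast system in which flavor coherence has one wavenumber $K$. This single-wave (SW) ansatz is preserved by the nonlinear equations [5, 6]. For two beams it gives an exact pendulum. For a continuous angular distribution it does not, because the Gaudin invariants of the homogeneous system are lost [6, 7].

Fiorillo and Raffelt [8] found that a pendulum reappears when the instability is weak. Neutrinos near the phase velocity $u$ of the wave reverse their flavor and return, while the field traces the pulse $\operatorname{sech}\gamma t$. Their derivation uses an adiabatic approximation, assumes a real field amplitude, and fixes one constant by matching to the linear phase. They estimated that the motion lasts for about $k^2/\gamma^2$ swings. They also noted that their method cannot give the coefficient of the dephasing, because it omits effects of the same order. To our knowledge, later work [4, 7, 9] has left this question open.

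We here obtain both the pendulum and its dephasing, with controlled errors. Let $\eta=\gamma/k$ be the width of the resonance and $\xi=(v-u)/\eta$ the detuning of neutrinos with velocity $v$. The first swing leaves them with the flip probability

$$
P=\pi^2\eta^2\chi^2|Z|^2\,\frac{1+\xi^2}{\cosh^2(\pi\xi/2)}.\tag{1.1}
$$

Here $Z=Z_R+iZ_I$ is the residue of the inverse dispersion function at the unstable mode, and $\chi$ is the algebraic coefficient in Eq. (2.10). The estimate of Ref. [8] vanishes on resonance, whereas Eq. (1.1) has its maximum there.

The remnant holds energy and lepton number, so the pendulum cannot come to rest in the upright position. The times $t_n$ and phases $\varphi_n$ of successive swings obey

$$
e^{-\gamma(t_{n+1}-t_n)+i(\varphi_{n+1}-\varphi_n)}\simeq n\Lambda,
\qquad
\Lambda=2\eta^2\chi^2Z\Big(\frac{Z_R}{3}-i\,\frac{Z_I}{5}\Big).\tag{1.2}
$$

The motion is therefore not periodic. However weak the instability, the second interval is shorter than the first by $\gamma^{-1}\log2$.

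We begin in Sec. 2 with an exact reformulation of the SW system. In Sec. 3 we use it to prove Eqs. (1.1) and (1.2), and we collect the precise statements in Sec. 3.6. Section 4 gives examples, and Sec. 5 discusses related work and the limits of our results.

## 2 The single-wave system as a perturbed slow system

We rewrite the equations of motion (EoMs) so that the loss of integrability resides in a single term. We then separate the unstable mode from all others.

### 2.1 Equations of motion and dispersion relation

For $-1\le v\le1$, the lepton-number polarization vectors obey [6]

$$
\dot{\mathbf P}_v=(\mathbf P_0-v\mathbf W)\times\mathbf P_v,\qquad
\mathbf W=\mathbf P_1+\mathbf K,\qquad \mathbf K=K\hat{\mathbf z},\tag{2.1}
$$

where $\mathbf P_j=\int dv\,v^j\mathbf P_v$. For any vector we write $X^\pm=X^x\pm iX^y$. The field of flavor coherence is $\Psi_0=P_0^+$.

The initial state is $\mathbf P_v=D_v\hat{\mathbf z}$, with a smooth distribution $D_v$ whose moments are $D_j$. We take $K\ne0$ and $k=K+D_1\neq0$. The reflection $v\to-v$, $K\to-K$ allows us to choose $k>0$.

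We label linear modes $\propto e^{-i\Omega t}$ by their phase velocity $\lambda$ and define

$$
\Omega(\lambda)=k\lambda-D_0,\qquad w(\lambda)=K-\lambda\,\Omega(\lambda),\qquad \rho_v=\frac{D_v\,w(v)}{k^2}.\tag{2.2}
$$

The usual dispersion function is $\varepsilon=(1-I_0)(1+I_2)+I_1^2$, where $I_j=\int dv\,D_vv^j/[k(\lambda-v)]$. With the recursion $I_{j+1}=\lambda I_j-D_j/k$, it becomes

$$
\varepsilon(\lambda)=1+\int dv\,\frac{\rho_v}{v-\lambda}.\tag{2.3}
$$

We suppose that all zeros of $\varepsilon$ are simple, that none lies on the cut $[-1,1]$, and that exactly one lies in the upper half plane. We call it $\zeta=u+i\eta$ and set

$$
\gamma=k\eta,\qquad \Omega_R=\Omega(u),\qquad w_u=w(u),\qquad Z=1/\varepsilon'(\zeta).\tag{2.4}
$$

The unstable-manifold theorem provides a solution that leaves the initial state along the growing eigenmode as $t\to-\infty$. It is unique up to a time shift and a rotation around $\hat{\mathbf z}$. We study this solution, which represents a vanishingly small seed.

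### 2.2 Comoving frame

Equation (2.1) implies $\dot{\mathbf P}_0=\mathbf W\times\mathbf K$ and $\dot{\mathbf W}=\mathbf P_0\times\mathbf P_1+\mathbf P_2\times\mathbf W$. The lepton number $P_0^z$ and the energy $\frac12(\mathbf P_0^2-\mathbf W^2)$ are therefore conserved, and

$$
\kappa\equiv|\mathbf W|=\sqrt{k^2+|\Psi_0|^2}>0.
$$

Let $R(t)$ be a rotation with $R\hat{\mathbf z}=\mathbf W/\kappa$. We fix the remaining rotation around $\mathbf W$ by requiring that the angular velocity $\boldsymbol\varpi$ of $R$ satisfy $(\mathbf P_0-\boldsymbol\varpi)\cdot\mathbf W=0$. We define

$$
\mathbf P_v=D_vR\,\mathbf S_v,\qquad \mathbf P_j=R\,\mathbf m_j,\qquad \mathbf K=R\,\mathbf b,\qquad \mathbf P_0-\boldsymbol\varpi=\kappa R\,\mathbf q .
$$

Then $\mathbf q$ is transverse and $\mathbf b=\kappa\hat{\mathbf z}-\mathbf m_1$. In the time variable $ds=\kappa\,dt$, the unit vectors $\mathbf S_v$ obey

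$$
\partial_s\mathbf S_v=(\mathbf q-v\hat{\mathbf z})\times\mathbf S_v.\tag{2.5}
$$

With $\mathbf S_v\to\hat{\mathbf z}$ in the far past, this equation defines $\mathbf S_v$ as a smooth function of all real $v$.

We abbreviate $q=q^+$ and $m_j=m_j^+$. Comparing the EoM for $\mathbf W$ with $\dot{\mathbf W}=\boldsymbol\varpi\times\mathbf W+\dot\kappa\mathbf W/\kappa$ gives

$$
\kappa^2q=b^zm_0+m_0^z\,m_1-\kappa\,m_2 .\tag{2.6}
$$

With the initial values of its coefficients, this would read $k^2q=Km_0+D_0m_1-km_2$. We therefore define the defect $f$, and the transverse vector $\mathbf f$ with $f^+=f$, by

$$
q=\int dv\,\rho_vS_v^++f.\tag{2.7}
$$

For $f=0$, Eqs. (2.5) and (2.7) are the slow flavor system with spectrum $\rho_v$, seen in a rotating frame.

The conservation laws read $\mathbf b^2=K^2$, $\mathbf b\cdot\mathbf m_0=KD_0$, and $\kappa^2=k^2+\mathbf m_0^2-D_0^2$. For small $|m|=\max_{j\le2}|m_j|$, they determine the coefficients of Eq. (2.6) as real-analytic functions of $m_0$ and $m_1$. Up to quartic terms,

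$$
b^z=K-\frac{|m_1|^2}{2K},\quad
m_0^z=D_0+\frac{\mathrm{Re}(m_0^*m_1)}{K}+\frac{D_0|m_1|^2}{2K^2},\quad
\kappa=k+\frac{|m_0+D_0m_1/K|^2}{2k}.\tag{2.8}
$$

Thus $f$ is a function of $m_0,m_1,m_2$ alone, and it begins at cubic order.

We will need $f$ for moments in the ratios of a linear eigenmode. As shown in Sec. 2.4, these ratios are

$$
r_0(\lambda)=\frac{kK-\Omega D_0}{w},\qquad r_1(\lambda)=\frac{K\Omega}{w},\qquad r_2(\lambda)=\frac{K^2}{w}-k.\tag{2.9}
$$

Set $m_j=r_j(u)q_0$ and $p=|q_0/w_u|^2$. The three shifts in Eq. (2.8) are then

$$
\Delta b^z=-\tfrac12pK\Omega_R^2,\qquad \Delta m_0^z=p\,\Omega_R\big(kK-\tfrac12\Omega_RD_0\big),\qquad \Delta\kappa=\tfrac12p\,kK^2 .
$$

At cubic order, Eq. (2.6) gives $k^2f=m_0\Delta b^z+m_1\Delta m_0^z-(m_2+2kq_0)\Delta\kappa$. Hence

$$
f=\chi|q_0|^2q_0+O(|q_0|^5),\qquad
\chi=\frac{K^2\,(\Omega_R^2-K^2-k\,w_u)}{2k\,w_u^3}.\tag{2.10}
$$

### 2.3 Lax vector and normal modes

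We use the Lax vector of the slow system [10, 11] and a real companion,

$$
\mathbf L(\lambda)=\hat{\mathbf z}+\int dv\,\frac{\rho_v\mathbf S_v}{v-\lambda},\qquad
\mathbf G_v=\hat{\mathbf z}-\mathbf S_v+\int dv'\rho_{v'}\frac{\mathbf S_{v'}-\mathbf S_v}{v'-v}.\tag{2.11}
$$

They are related by $\mathbf L(v\pm i0)=\varepsilon(v\pm i0)\,\mathbf S_v+\mathbf G_v$. At a real zero of $\varepsilon$ we have $\mathbf G=\mathbf L$, and we define $\mathbf G$ in the same way at $\zeta$ and $\zeta^*$. Differentiating with Eq. (2.5) gives, in all these cases,

$$
\partial_s\mathbf G_v=(\mathbf q-v\hat{\mathbf z})\times\mathbf G_v+\hat{\mathbf z}\times\mathbf f.\tag{2.12}
$$

For real $v$, the vector $\mathbf G_v$ vanishes in the far past. It is generated only by the defect.

Let $d\mu$ be the measure $\rho_v\,dv/|\varepsilon(v+i0)|^2$ on the cut, together with a point mass $1/\varepsilon'$ at each real zero of $\varepsilon$. We write the sum over all modes as

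$$
\langle X_v\rangle=ZX_\zeta+Z^*X_{\zeta^*}+\int X_v\,d\mu .
$$

With $\mathbf L^2=\mathbf L\cdot\mathbf L$, taken without complex conjugation, we then have

$$
\frac{\mathbf L}{\varepsilon}=\hat{\mathbf z}+\Big\langle\frac{\mathbf G_v}{\lambda-v}\Big\rangle,\qquad
\frac{\mathbf L^2-\varepsilon^2}{\varepsilon}=\Big\langle\frac{\mathbf G_v^2}{\lambda-v}\Big\rangle.\tag{2.13}
$$

To prove this, note that on the cut the left-hand sides equal $\mathbf S_v+\mathbf G_v/\varepsilon$ and $2\mathbf S_v\cdot\mathbf G_v+\mathbf G_v^2/\varepsilon$. Only $1/\varepsilon$ jumps across the cut, by $-2\pi i\rho_v/|\varepsilon|^2$. The two sides of each identity thus have the same jumps, poles, and limit at infinity. They are at most logarithmically singular at $\pm1$, so they agree by Liouville's theorem.

### 2.4 Collective fields and a sum rule

Let $v_\pm$ be the zeros of $w$, assumed distinct. The numbers $\Omega_\pm=\Omega(v_\pm)$ solve $\Omega^2+D_0\Omega=kK$ and do not vanish. Since $w(v)/(v-v_\pm)=-\Omega_\pm-kv$, the integrals at these points reduce to moments:

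$$
k^2\varepsilon(v_\pm)=\Omega_\pm^2,\qquad
k^2\mathbf L(v_\pm)=k\mathbf b-\Omega_\pm\mathbf m_0-k(\kappa-k)\hat{\mathbf z}.\tag{2.14}
$$

We may evaluate Eq. (2.13) at $v_\pm$ even if they lie on the cut, because $d\mu$ contains the factor $w$.

The transverse part of the first identity, taken at $v_\pm$ and at infinity, gives

$$
\Omega_\pm m_0+km_1=-\Omega_\pm^2\Big\langle\frac{G_v^+}{v_\pm-v}\Big\rangle,\qquad
Km_0+D_0m_1-km_2=-k^2\langle G_v^+\rangle .
$$

The functions in Eq. (2.9) satisfy $\Omega_\pm r_0(v)+kr_1(v)=\Omega_\pm^2/(v_\pm-v)$ and $Kr_0+D_0r_1-kr_2=k^2$. Therefore

$$
m_j=-\langle r_j(v)\,G_v^+\rangle,\qquad q=f-\langle G_v^+\rangle.\tag{2.15}
$$

Squaring Eq. (2.14) and using the conservation laws gives

$$
k^4(\mathbf L^2-\varepsilon^2)\big|_{v_\pm}=\Omega_\pm^2\big[|\Psi_0|^2-2k(\kappa-k)\big]+O(|m|^4)=O(|m|^4).
$$

The function $(v-\zeta^*)/w(v)$ is a linear combination of the two functions $1/(v_\pm-v)$. The second identity in Eq. (2.13) thus yields

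$$
\Big\langle\frac{v-\zeta^*}{w(v)}\,\mathbf G_v^2\Big\rangle=O(|m|^4).\tag{2.16}
$$

This complex sum rule expresses the conservation of energy and lepton number. It ties the state of the unstable mode to the excitation of all other modes.

## 3 Weak instability: A train of pendulum swings

We now take $\eta$ small. The unstable mode becomes the pendulum, and the other modes act as a weakly driven reservoir.

### 3.1 Assumptions and rescaled equations

We fix a constant $B$ and assume the following.

- **(a)** The $C^3$ norm of $D_v$, as well as $k$ and $|K|$, are at most $B$. The numbers $k$, $|K|$, $1-|u|$, $|w_u|$, $|\chi|$, $|\varepsilon'(\zeta)|$, and $|D_0^2+4kK|$ are at least $1/B$.
- **(b)** The only zero of $\varepsilon$ in the upper half plane is $\zeta$, and $|\varepsilon(v+i0)|\ge|v-\zeta|/B$ on the cut.
- **(c)** The real zeros $\lambda_j$ of $\varepsilon$ are simple and finite in number, with $\sum_j|\varepsilon'(\lambda_j)w(\lambda_j)|^{-1}\le B$.

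These conditions say that one nondegenerate mode is close to threshold. Constants implied by $O(\cdot)$ and $\lesssim$ depend only on $B$. We write $\ell=\log(1/\eta)$.

Near $u$, the function $\varepsilon$ has two bounded derivatives up to the cut. Together with (b), this gives $1/\varepsilon(v+i0)=Z/(v-\zeta)+O(1)$. Since $d\mu/dv=-\pi^{-1}\mathrm{Im}[1/\varepsilon(v+i0)]$, we have on the cut

$$
\frac{d\mu}{d\xi}=\mu_0(\xi)+O(\eta),\qquad \mu_0(\xi)=-\frac{Z_R+\xi Z_I}{\pi(1+\xi^2)}.\tag{3.1}
$$

The measure $d\nu=d\mu/w$ is regular at the zeros of $w$. On the cut it obeys $|d\nu|\lesssim d\xi/(1+|\xi|)$. Its point masses have bounded total weight and lie at $|\xi|\sim1/\eta$. Therefore $\int|d\nu|\lesssim\ell$ and $\int|d\nu|/(1+|\xi|)\lesssim1$.

We pass to a corotating frame by multiplying all components $X^\pm$ by $e^{\pm ius}$, and rescale:

$$
\tau=\eta s,\qquad \mathbf Q=\mathbf q/\eta,\qquad \mathbf F=\mathbf f/\eta^3,\qquad
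\mathbf A=Z\mathbf G_\zeta/\eta,\qquad \mathbf g(\xi)=\mathbf G_v/\eta^2 .
$$

With a prime for $d/d\tau$, Eqs. (2.12) and (2.15) become, still exactly,

$$
\mathbf A'=(\mathbf Q-i\hat{\mathbf z})\times\mathbf A+\eta Z\,\hat{\mathbf z}\times\mathbf F,\tag{3.2}
$$

$$
\mathbf g'=(\mathbf Q-\xi\hat{\mathbf z})\times\mathbf g+\hat{\mathbf z}\times\mathbf F,\tag{3.3}
$$

$$
Q=Q_A-\eta\int g^+d\mu+\eta^2F,\qquad Q_A=-A^+-(A^-)^*.\tag{3.4}
$$

The vector $\mathbf A$ is complex, so $A^+$ and $A^-$ are independent. In the linear regime they are the amplitudes of the growing and the decaying mode.

We measure the size of the solution by

$$
a=\sqrt{\mathbf A\cdot\mathbf A^*},\qquad \|\mathbf g\|^2=\int(1+|\xi|)\,\mathbf g^2\,|d\nu|,\qquad
h=\eta\,(a+\|\mathbf g\|),\qquad Y=a+h .
$$

The following bounds hold while $a\le2$ and $h\le1$. The Cauchy–Schwarz inequality gives $\int|\mathbf g||d\nu|\lesssim\|\mathbf g\|$. Equations (2.15) and (2.10) then imply

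$$
m_j/\eta=r_j(u)Q_A+O(h),\qquad Q=Q_A+O(h),\qquad F=\chi|Q_A|^2Q_A+O(hY^2).\tag{3.5}
$$

The sum rule becomes

$$
\mathbf A^2=\frac i2\,\eta^2Z\,w(\zeta)\int(\xi+i)\,\mathbf g^2\,d\nu+O(\eta Y^4).\tag{3.6}
$$

A second constraint follows from the residue of $\mathbf L^2/\varepsilon^2-1$ at $\zeta$. Calculating it from each identity in Eq. (2.13), we find

$$
2\mathbf A\cdot\Big(\hat{\mathbf z}+\frac{\mathbf A^*}{2i}+\eta\int\frac{\mathbf g\,d\mu}{i-\xi}\Big)
=Z\Big[\frac{(\mathbf A^2)^*}{2iZ^*}-\frac\eta2\,\varepsilon''(\zeta)\mathbf A^2+\eta^2\int\frac{\mathbf g^2d\mu}{i-\xi}\Big].
$$

In particular,

$$
A^+A^-+(A^z)^2=O(hY),\qquad A^z=\tfrac i2a^2+O(hY).\tag{3.7}
$$

### 3.2 A single swing

For $\eta=0$, Eqs. (3.2) and (3.4) are solved by

$$
(A_\circ^+,A_\circ^-,A_\circ^z)=\frac{4\,(-\beta,\,-\beta^*|\beta|^2,\,i|\beta|^2)}{(1+|\beta|^2)^2},\qquad \beta=e^{\tau-\tau_n+i\phi_n}.\tag{3.8}
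$$

This solution obeys Eq. (3.7) without error terms. Its field is $Q_n=2e^{i\phi_n}\operatorname{sech}(\tau-\tau_n)$, the pendulum swing of Ref. [8].

We now show that the exact solution follows it. Suppose that $h\le\delta$ for a small $\delta$, to be chosen in Sec. 3.4. We fix a large constant $C_0$ and a small constant $a_0$, both depending only on $B$. A swing begins when $|A^+|=C_0\delta\ge|A^-|$.

*Rise.* Suppose that $a\le a_0$ and $|A^+|\ge\max(C_0h,|A^-|)$. By Eq. (3.7), the quantities $Y$, $a$, and $|A^+|$ are comparable. We define a small $\beta(\tau)$ by $A_\circ^+(\beta)=A^+$ and set $\boldsymbol\Delta=\mathbf A-\mathbf A_\circ(\beta)$. Subtracting the constraints for $\mathbf A_\circ$ from Eq. (3.7) gives

$$
|\Delta^-|\lesssim h+a|\Delta^z|,\qquad |\Delta^z|\lesssim ha+a|\Delta^-|+a^2|\Delta^z|.
$$

For small $a_0$, it follows that $|\Delta^-|\lesssim h$ and $|\Delta^z|\lesssim ha$. For large $C_0$ we then have $|A^-|\le|A^+|/2$, so the condition on $A^-$ persists.

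Inserting these bounds in $(A^+)'=A^+-iQA^z+i\eta ZF$ gives

$$
(\log\beta)'=1+O(ha).\tag{3.9}
$$

Thus $a$ grows exponentially, and the error integrates to $O(\delta)$. We obtain $\beta=e^{\tau-\tau_n+i\phi_n}[1+O(\delta)]$ for suitable constants $\tau_n$ and $\phi_n$.

*Central part.* The solution (3.8) spends a bounded time in the region $a\ge a_0/2$. There Eq. (3.2) differs from its $\eta=0$ form by $O(\delta)$. Gronwall's inequality keeps $\mathbf A$ within $O(\delta)$ of $\mathbf A_\circ$.

*Fall.* The argument for the rise applies with $A^+$ and $A^-$ exchanged, and with $-1$ in place of $1$ in Eq. (3.9). The swing ends at the time $\bar\tau_n$ when $|A^-|=C_0\delta$. At that time $|A^+|\le C_0\delta/2$.

Throughout the swing, $Q=Q_n+O(\delta)$. At its beginning and its end, respectively,

$$
A^+=-4e^{\tau-\tau_n+i\phi_n}[1+O(\delta)],\qquad A^-=-4e^{-(\tau-\tau_n)-i\phi_n}[1+O(\delta)].\tag{3.10}
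$$

*Pause.* After the swing, as long as $|A^\pm|\le2C_0\delta$, Eq. (3.7) gives $A^z=O(\delta^2)$. Hence $(A^\pm)'=\pm A^\pm+O(\delta^3)$. The component $A^-$ decays up to $O(\delta^3)$, while

$$
A^+(\tau)=e^{\tau-\bar\tau_n}\big[A^+(\bar\tau_n)+O(\delta^3)\big].\tag{3.11}
$$

If $|A^+(\bar\tau_n)|\gg\delta^3$, a new swing follows. With $J_n=A^+A^-$ evaluated at $\bar\tau_n$, Eqs. (3.10) and (3.11) give

$$
16\,e^{-(\tau_{n+1}-\tau_n)+i(\phi_{n+1}-\phi_n)}=J_n\big[1+O(\delta+\delta^4/|J_n|)\big].\tag{3.12}
$$

Since $J_n=\mathbf A^2+O(\delta^4)$, the sum rule (3.6) determines the length of the pause from the reservoir $\mathbf g$.

### 3.3 Coherence left by ideal swings

In Appendix A we solve Eq. (3.3) for the ideal pulse $Q=Q_n$, $F=\chi|Q_n|^2Q_n$. After the pulse, $g^z$ has its previous value. The freely precessing component $g^+\propto e^{-i\xi\tau}$ is multiplied by $\mathcal T$ and gains the term $\mathcal R\,e^{i\phi_n-i\xi(\tau-\tau_n)}$, where

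$$
\mathcal T=\Big(\frac{\xi-i}{\xi+i}\Big)^2,\qquad \mathcal R=\frac{2\pi i\chi\,(\xi-i)^2}{\cosh(\pi\xi/2)}.\tag{3.13}
$$

A sequence of $n$ ideal pulses therefore leaves the transverse vector $\tilde{\mathbf g}_n$ with

$$
\tilde g_n^+=\mathcal R\sum_{j=1}^n\mathcal T^{\,n-j}e^{i\phi_j-i\xi(\tau-\tau_j)}.\tag{3.14}
$$

These contributions add in quadrature. Consider the integral of $\tilde{\mathbf g}_n^2$ over real $\xi$, with weight $1$ or $(\xi+i)\mu_0$. The cross term for $j<l$ contains $\mathcal T^{\,l-j}e^{-i\xi(\tau_l-\tau_j)}$. We shift its contour to $\mathrm{Im}\,\xi=-1/2$, where $|\mathcal T|\le9$. For the conjugate term we shift upward.

By Eq. (3.10), $e^{-(\tau_{j+1}-\tau_j)/2}\lesssim\delta$. Each cross term is thus bounded by $(C\delta)^{l-j}$ for a constant $C$, and their sum is $O(n\delta)$. With weight $1$, this shows that

$$
\|\tilde{\mathbf g}_n\|^2\le C_2\,n,\tag{3.15}
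$$

where $C_2$ depends only on $B$.

For the second weight, the diagonal terms require

$$
\int\frac{(1+\xi^2)\,d\xi}{\cosh^2(\pi\xi/2)}=\frac{16}{3\pi},\qquad
\int\frac{\xi^2(1+\xi^2)\,d\xi}{\cosh^2(\pi\xi/2)}=\frac{16}{5\pi}.
$$

Replacing $w(\zeta)\,d\nu$ by $\mu_0\,d\xi$ costs $O(n^2\eta)$, because $|\tilde{\mathbf g}_n|\le n|\mathcal R|$ decays exponentially in $\xi$. Altogether,

$$
\frac i2\,\eta^2Z\,w(\zeta)\int(\xi+i)\,\tilde{\mathbf g}_n^2\,d\nu=16\,n\Lambda\,\big[1+O(\delta+n\eta)\big],\tag{3.16}
$$

with $\Lambda$ as in Eq. (1.2). By assumption (a), $|\Lambda|$ is bounded above and below by multiples of $\eta^2$.

### 3.4 Long-term evolution

It remains to show that $h$ stays small and that the true reservoir follows the ideal one. We fix a number of swings $N$ and set

$$
\delta=C_1\eta\sqrt N,\qquad \mathcal E=N\delta\,\ell^2 .
$$

We first choose $C_1$ large and then require $\mathcal E$ to be sufficiently small. The constants implied below do not depend on $C_1$.

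Let $\mathbf g_n=\mathbf g(\bar\tau_n)$ and $\mathbf g_0=0$. We prove by induction that for every $n\le N$ the $n$th swing occurs, that $h\le\delta$ until its end, and that

$$
(1+|\xi|)|\mathbf g_n|\lesssim n,\qquad \|\mathbf g_n\|^2\le2C_2n,\qquad J_n=16\,n\Lambda\,[1+O(\mathcal E)].\tag{3.17}
$$

*The next swing occurs.* Assume Eq. (3.17) for all earlier swings, and let $n\ge2$. We provisionally impose

$$
h\le\delta,\qquad \eta\ell\,\sup_\xi\,(1+|\xi|)|\mathbf g|\le1.\tag{3.18}
$$

The ratio $\delta^4/|J_{n-1}|\lesssim C_1^2N\delta^2$ is $O(\mathcal E)$. By Sec. 3.2, the pause ends and a full swing follows. The interval $[\bar\tau_{n-1},\bar\tau_n]$ has length $O(\ell)$, and on it

$$
\int Y^2d\tau\lesssim1,\qquad \int\Big(|Q-Q_n|+\big|F-\chi|Q_n|^2Q_n\big|\Big)d\tau\lesssim\delta\ell.\tag{3.19}
$$

*The provisional bounds persist.* The homogeneous part of Eq. (3.3) is a rotation. We can therefore write $\mathbf g$ as a rotated copy of $\mathbf g_{n-1}$ plus a driven part $\mathbf d$ that vanishes at $\bar\tau_{n-1}$. It obeys $|\mathbf d|\le\int|F|\,d\tau\lesssim1$.

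For large $\xi$ we use the vector $\mathbf d-\mathbf F/\xi$. It obeys the same precession equation with the source $(\mathbf Q\times\mathbf F-\mathbf F')/\xi$. Differentiating Eq. (2.15) and using Eq. (3.18) gives $|m_j'|\lesssim\eta$, and hence $|F'|\lesssim Y^2$. Therefore

$$
(1+|\xi|)\,|\mathbf d|\lesssim\sup Y^3+\int Y^2d\tau\lesssim1.\tag{3.20}
$$

This proves the first bound in Eq. (3.17). It also gives $\|\mathbf g\|\le\|\mathbf g_{n-1}\|+O(1)$, so that $h\lesssim\eta\sqrt n$. For large $C_1$, both inequalities (3.18) are thus strict as long as they hold. By continuity, they never fail.

*The first swing.* For $n=1$ the interval begins at $\tau=-\infty$. There $A^+\propto e^\tau$, while $A^-$ and $\mathbf g$ are of higher order, so the rise of Sec. 3.2 applies. During the rise, Eq. (3.20) gives $\|\mathbf g\|\lesssim a^2$ and thus $h\lesssim\eta a$. This preserves the condition $|A^+|\ge C_0h$. It also gives $|Q-Q_1|\lesssim\eta a$, so Eq. (3.19) holds on the half line. The rest of the argument is unchanged.

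*Comparison with ideal swings.* We compare Eq. (3.3) with its ideal version for the same initial value. By Eq. (3.19), swing $j$ introduces an error $O(\delta\ell)(1+|\mathbf g_{j-1}|)$. This includes the tails of $Q_j$ outside the interval, whose integral is $O(\delta)$. The ideal maps preserve distances, so the errors add:

$$
|\mathbf g_n-\tilde{\mathbf g}_n|\lesssim\delta\ell\,\Big(n+\sum_{j<n}|\mathbf g_j|\Big).\tag{3.21}
$$

We multiply by $(1+|\xi|)(|\mathbf g_n|+|\tilde{\mathbf g}_n|)$ and integrate. For the first term we use the first bound in Eq. (3.17) and $\int|d\nu|\lesssim\ell$. For the sum we use the Cauchy–Schwarz inequality, all norms being $O(\sqrt n)$. The result is

$$
\int(1+|\xi|)\,\big|\mathbf g_n^2-\tilde{\mathbf g}_n^2\big|\,|d\nu|\lesssim n^2\delta\ell^2\le n\,\mathcal E.\tag{3.22}
$$

Together with Eq. (3.15), this proves the second statement in Eq. (3.17). Together with Eqs. (3.6) and (3.16), it proves the third. The induction is complete.

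The same comparison applies to the precession of $\mathbf S_v$ itself. An ideal pulse returns $\mathbf S_v=\hat{\mathbf z}$ exactly to $\hat{\mathbf z}$ (Appendix A). Hence $\mathbf S_v$ follows the ideal swings up to $O(N\delta\ell)$, uniformly in $v$.

### 3.5 Remnant of the first swing

We take $N=2$, a time in the first pause, and a bounded range of $\xi$. The first identity in Eq. (2.13), evaluated at $v+i0$, gives

$$
S_v^+=\frac{A^+}{\xi-i}+\frac{(A^-)^*}{\xi+i}-\frac{\eta^2g^+}{\varepsilon(v+i0)}+\eta\int\frac{g^+(\xi')\,d\mu}{\xi-\xi'+i0}.\tag{3.23}
$$

By Eq. (3.21), $g^+=\tilde g_1^++O(\eta\ell)$. We first replace $g^+d\mu$ in the integral by $\tilde g_1^+\mu_0\,d\xi'$. Shifting the contour to $\mathrm{Im}\,\xi'=-1/2$ crosses no pole and bounds this integral by $O(e^{-(\tau-\tau_1)/2})=O(\eta^{1/2})$.

The error of this replacement has a density $O(\eta\ell)/(1+|\xi'|)$, plus distant point masses. Its derivative near $\xi$ is $O(\ell)$, because $|\partial_\xi\mathbf g|\le\int|\mathbf g|\,d\tau$. Splitting the integral at $|\xi'-\xi|=\eta$ bounds the error by $O(\eta\ell^2)$. We conclude that

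$$
S_v^+=\frac{A^+}{\xi-i}+\frac{(A^-)^*}{\xi+i}
-2\pi i\,\eta\chi Z\,\frac{\xi-i}{\cosh(\pi\xi/2)}\,e^{i\phi_1-i\xi(\tau-\tau_1)}+O(\eta^{3/2}).\tag{3.24}
$$

The first two terms are the exponential tails of the second and the first swing. The third term precesses freely and is the remnant. Its flip probability is one quarter of its squared modulus, which is Eq. (1.1).

### 3.6 Summary of results

We finally return to the original frame. We write $R$ as a rotation by an angle $\alpha$ around $\hat{\mathbf z}$, followed by the smallest tilt that takes $\hat{\mathbf z}$ to $\mathbf W/\kappa$. The tilt and its time derivative are $O(\eta Y)$, so $\dot\alpha=m_0^z+O(\eta^2Y^2)$. In terms of the corotating moments,

$$
\Psi_0=e^{i(\alpha-us)}\big(m_0+D_0m_1/K\big)+O(\eta^3Y^3).
$$

By Eq. (3.5), the bracket equals $(\gamma K/w_u)[Q_A+O(h)]$. Moreover, $d(\alpha-us)/dt=-\Omega_R+O(\eta^2Y^2)$ and $d\tau/dt=\gamma[1+O(\eta^2Y^2)]$. These corrections change each phase difference and each rescaled interval by at most $O(\eta)$.

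We have thus proved the following. Under assumptions (a)–(c), there is a constant $c_0>0$, depending only on $B$, such that whenever

$$
\eta<\tfrac12,\qquad N\ge2,\qquad N^{3/2}\eta\log^2(1/\eta)\le c_0,\tag{3.25}
$$

there exist times $t_1<\dots<t_N$ and phases $\varphi_n$ with these properties.

- For $t\le t_N$, the field is a train of pendulum swings,
$$
\Psi_0=\frac{2\gamma K}{w_u}\,e^{-i\Omega_Rt}\Big[\sum_{n=1}^Ne^{i\varphi_n}\operatorname{sech}\gamma(t-t_n)+O(\eta\sqrt N)\Big].\tag{3.26}
$$

- For $t\le t_N$ and all $v$, the swap factor is Lorentzian,
$$
\frac{P_v^z(t)}{D_v}=1-\frac{2}{1+\xi^2}\sum_{n=1}^N\operatorname{sech}^2\gamma(t-t_n)+O(N^{3/2}\eta\ell).\tag{3.27}
$$

- For $n<N$, the intervals and phase jumps are
$$
\gamma\,(t_{n+1}-t_n)=\log\frac1{n|\Lambda|}+O(N^{3/2}\eta\ell^2),\qquad
\varphi_{n+1}-\varphi_n=\arg\Lambda+O(N^{3/2}\eta\ell^2),\tag{3.28}
$$
with phases taken modulo $2\pi$.

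- In the first pause and for bounded $\xi$, the coherence $P_v^+/D_v$ is given by Eq. (3.24), up to a phase common to all $v$. The remnant has the flip probability (1.1).

The pulse shape, its amplitude, and the Lorentzian confirm the predictions of Ref. [8], where $w_u/K$ is called $1-Uu$. The error bounds and the last two statements are new.

## 4 Examples for different depth of crossing

### 4.1 Shallow crossing

Let $D_v$ tend in $C^3$ to a nonnegative distribution that vanishes only at one interior point. Let $K$ tend to a value for which $\varepsilon$ has a simple zero there. An example that also satisfies (a) is $D_v=(v-5/8)^2-d$, with $d\to0^+$ and $K\to7/4$ within the unstable band.

In this limit the linear problem is self-adjoint, so it has no complex eigenvalues. Its isolated eigenvalues are simple, because every eigenmode obeys $KP_1^+=\Omega P_0^+$. A zero on the cut requires $D_vw(v)=0$, and Eq. (2.14) excludes $w=0$. Conditions (b) and (c) then hold near the limit by continuity.

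The residue $Z$ becomes real, with $Z\simeq-k^2\eta/(\pi D_uw_u)$. The phase jump vanishes at leading order, and

$$
\gamma\,(t_{n+1}-t_n)\simeq\log\frac{3}{2n\,\eta^2\chi^2Z^2}.\tag{4.1}
$$

The pendulum passes over the top and continues in the same direction.

For orientation, we insert the parameters of the reference case of Ref. [8]. After the reflection that makes $k$ positive, they are $K=0.709$, $k=0.330$, $\Omega_R=-0.318$, $u=0.935$, $\eta=0.0105$, and $D_u=-4.4\times10^{-4}$. They give $\chi\simeq-0.55$ and $Z\simeq0.8$, and intervals of about $(11-\log n)/\gamma$.

This number is only indicative. We have not evaluated $c_0$, and the resonance lies just six widths from the end of the velocity range. A numerical test would also need a fine grid. With the 500 bins of Ref. [8], the remnant rephases after about $16/\gamma$.

### 4.2 Deep crossing

Our derivation does not require a small flipped population. Let $D_v$ have a single simple zero $v_{\rm cr}$ on $[-1,1]$, in the interior. At an edge of the unstable band, $\varepsilon(v_{\rm cr})=0$, so that

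$$
\varepsilon(\lambda)=(\lambda-v_{\rm cr})\int\frac{dv}{v-\lambda}\,\frac{\rho_v}{v-v_{\rm cr}}.
$$

If $w$ has no zero on $[-1,1]$, the density in this integral has one sign, and the integral vanishes nowhere. Conditions (b) and (c) then hold just inside the band.

For instance, take $D_v=-v$, for which the flipped and unflipped populations are equal. An edge lies at $K=8/3$, $k=2$. Just below it, $u=0$, $\eta\simeq(8/3-K)/\pi$, $Z\simeq3i/(2\pi)$, and $\chi\simeq-7/6$. The solution is again a train of pendulum swings, with

$$
\gamma\,(t_{n+1}-t_n)\simeq\log\frac{40\pi^2}{49\,n\,\eta^2}.\tag{4.2}
$$

## 5 Discussion

The resonant flavor pendulum is the soliton of a slow flavor system with spectrum $\rho_v$. At leading order, its failure to be exact is measured by the single coefficient $\chi$. This coefficient contains a factor $K^2$, in agreement with the exact pendulum of the homogeneous system, a cancellation anticipated in Ref. [8]. It also vanishes when $\Omega_R^2-K^2=kw_u$. Assumption (a) excludes this case, which would require the next order of the expansion.

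Several of our tools come from earlier work. The Lax vector and its solitons are known for homogeneous neutrino gases [10–12] and for the BCS pairing problem [13, 14]. The comoving frame is the gauge transformation that links the Heisenberg chain to the nonlinear Schrödinger equation [15]. Equation (2.13) is a nonlinear use of van Kampen's mode expansion [16]. The integral in Appendix A is of the kind familiar from soliton perturbation theory [17], and Eq. (3.12) is a separatrix map, as used for solitary-wave collisions [18].

The closest analog of Eq. (3.28) that we know is due to Coppini, Grinevich, and Santini [19]. They found logarithmically shrinking recurrence times for nonlinear Schrödinger waves with weak loss or gain. In their problem the effect is of first order in an external perturbation. The SW system is conservative, and the effect is of second order in the defect, with the neutrino continuum acting as the absorber.

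We have not determined the final fate of the pendulum. Extrapolating Eq. (3.28), the swings begin to overlap at $n\sim1/|\Lambda|$. This agrees with the scaling $k^2/\gamma^2$ estimated in Ref. [8], but our proof reaches only $n\sim(k/\gamma)^{2/3}$, up to logarithms.

We have also assumed a vanishing seed and, like Ref. [8], a single wavenumber. A seed larger than the remnant should set the first intervals instead. A broad spectrum of waves is expected to lead to quasi-linear relaxation [9], and the transition between the two regimes remains open.

## A Driven precession in a pendulum pulse

We take $\tau_n=\phi_n=0$ and write $\mathsf s=\operatorname{sech}\tau$ and $\mathsf t=\tanh\tau$. The homogeneous part of Eq. (3.3) is $\mathbf X'=(2\mathsf s,0,-\xi)\times\mathbf X$. Substitution, with $\mathsf s'=-\mathsf s\mathsf t$ and $\mathsf t'=\mathsf s^2$, verifies the solutions

$$
\mathbf S=\hat{\mathbf z}+\frac{2\mathsf s}{1+\xi^2}\,(-\xi,\ \mathsf t,\ -\mathsf s),\tag{A.1}
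$$

$$
\mathbf E=e^{i\xi\tau}\Big((\xi+i\mathsf t)^2-\mathsf s^2,\ \ i\big[(\xi+i\mathsf t)^2+\mathsf s^2\big],\ \ 2\mathsf s\,(\xi+i\mathsf t)\Big).\tag{A.2}
$$

This is the reflectionless case of the Rosen–Zener problem [20]. The first solution gives the Lorentzian in Eq. (3.27).

The source in Eq. (3.3) is $\hat{\mathbf z}\times\mathbf F=8\chi\mathsf s^3\hat{\mathbf y}$. For any homogeneous solution, $(\mathbf X\cdot\mathbf g)'=8\chi\mathsf s^3X^y$. For $\mathbf X=\mathbf S$ the right-hand side is odd in $\tau$, so $g^z$ has the same value before and after the pulse.

For $\mathbf X=\mathbf E$ we need

$$
\mathcal I=\int\mathsf s^3e^{i\xi\tau}d\tau=\frac{\pi(1+\xi^2)}{2\cosh(\pi\xi/2)},\qquad
\int\mathsf s^3\mathsf t\,e^{i\xi\tau}d\tau=\frac{i\xi}{3}\,\mathcal I,\qquad
\int\mathsf s^5e^{i\xi\tau}d\tau=\frac{9+\xi^2}{12}\,\mathcal I .
$$

These follow from $\int\mathsf s\,e^{i\xi\tau}d\tau=\pi/\cosh(\pi\xi/2)$ by partial integration, using $(\mathsf s^j)''=j^2\mathsf s^j-j(j+1)\mathsf s^{j+2}$. Since $E^y=ie^{i\xi\tau}(\xi^2-1+2i\xi\mathsf t+2\mathsf s^2)$, we find

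$$
\mathbf E\cdot\mathbf g\,\Big|_{-\infty}^{+\infty}
=8i\chi\,\mathcal I\,\Big(\xi^2-1-\frac{2\xi^2}{3}+\frac{9+\xi^2}{6}\Big)
=\frac{2\pi i\chi\,(1+\xi^2)^2}{\cosh(\pi\xi/2)}.\tag{A.3}
$$

As $\tau\to\pm\infty$, we have $\mathbf E\cdot\mathbf g\to(\xi\pm i)^2e^{i\xi\tau}g^+$. Dividing by $(\xi+i)^2$ gives Eq. (3.13).
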